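\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\pf}{\par\smallskip\noindent{\em Proof}. }
\title{Extension of holomorphic forms in flat families\\ and symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}{\bf Introduction}\end{center}

We generalize Namikawa's Stability Theorem for symplectic varieties to all holomorphic forms on varieties with rational singularities. We also determine in which degrees the generalization survives over a non-reduced base.

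A {\em variety} will be a compact connected normal complex space $Z$. We write $n$ for its dimension, $\Sigma$ for its singular locus, and $U=Z\setminus\Sigma$. A {\em $p$-form on $Z$} is a holomorphic $p$-form on $U$, and $\cA(Z)$ is the graded algebra of all forms. The variety is {\em in class $\cC$} if it is bimeromorphic to a compact K\"ahler manifold. It is {\em symplectic} if it carries a closed non-degenerate 2-form which extends to a resolution. We do not require a symplectic variety to be K\"ahler. Its singularities are rational Gorenstein [Be].

A {\em deformation} of $Z$ is a proper flat morphism of complex spaces $g:\cZ\to S$ with $g^{-1}(0)=Z$; we shrink $S$ around $0$ freely. Let $\pi:\cU\to S$ be the restriction of $g$ to the locus where $g$ is smooth. We say that {\em $p$-forms extend in $g$} if every $p$-form on $Z$ is the restriction of a section of $\Omega^p_{\cU/S}$. For the varieties treated below, this implies that $\pi_*\Omega^p_{\cU/S}$ is locally free, commutes with every base change, and consists of closed forms (Lemmas 1 and 2).

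\head{Examples.} (i) The projective cone over a smooth quartic surface has a non-zero 2-form. It deforms to a smooth quartic threefold, which has none. So forms need not extend when the singularities are log canonical but not rational.

(ii) The Iwasawa manifold has small deformations with fewer holomorphic 1-forms [Nk]. So forms need not extend outside class $\cC$, even for smooth $Z$.

\medskip
Namikawa's Stability Theorem [Na 1, Theorem 7] says that the symplectic form of a projective symplectic variety extends in every projective deformation over a disc. Our first result needs only the two hypotheses suggested by the examples.

\head{Theorem 3 (Extension Theorem).} {\em Let $Z$ be a variety in class $\cC$ with rational singularities. Then forms of all degrees extend in every deformation of $Z$ over a reduced base.}

\medskip
Kuranishi spaces are often non-reduced, so one would like to remove the last assumption. For symplectic varieties this can be done.

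\head{Theorem 8 (Stability Theorem).} {\em Let $(Z,\omega)$ be a symplectic variety in class $\cC$, and let $g$ be a deformation of $Z$ over an arbitrary base. Then 2-forms extend in $g$. Every extension of $\omega$ is a relative symplectic form near $Z$, and the nearby fibers are symplectic varieties.}

\medskip
The same holds in all degrees for K\"ahler varieties with canonical singularities and $c_1=0$, and there the algebra of forms does not change (Theorem 10). This gives stability along a whole family, and not only near one fiber.

\head{Corollary 11.} {\em In a proper flat family of K\"ahler varieties with rational singularities over a connected base, if one fiber is symplectic, then every fiber is symplectic.}

\medskip
In general, however, the assumption on the base cannot be removed.

\head{Theorem 12.} {\em (1) For $2\le p\le n-1$ there is a projective $n$-fold with canonical hypersurface singularities, and a deformation of it over $\C[\epsilon]/(\epsilon^2)$, in which $p$-forms do not extend.}

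{\em (2) There is a projective threefold with isolated rational singularities, and a deformation of it over $\C[\epsilon]/(\epsilon^2)$, in which 2-forms do not extend.}

\medskip
On the positive side, Theorem 6 shows that the Extension Theorem holds over any base if $p\in\{0,1,n\}$, or if $\codim\Sigma\ge p+2$, or if $p=2$ and $Z$ is terminal. Thus $0,1,n$ are exactly the degrees in which it holds without further hypotheses. For 2-forms, ``terminal'' cannot be weakened to ``canonical'', and codimension 4 cannot be weakened to codimension 3.

Namikawa also proved stability over a smooth base for K\"ahler symplectic varieties with $\codim\Sigma\ge4$ [Na 1, Theorem 7$'$]; see also [Ki]. That argument rests on Ohsawa's degeneration theorem [Oh], and the case $\codim\Sigma\ge p+2$ of Theorem 6 is essentially due to these authors when $Z$ is K\"ahler. The extension of forms to a resolution, [Na 1, Theorem 4], has since been proved in all degrees and in the analytic category by Kebekus and Schnell [KS]. We use their theorem throughout. Locally trivial deformations are treated in [BL] and [BGL]. For a projective symplectic variety the Kuranishi space is smooth, by [Na 3] and the existence of $\mathbf Q$-factorial terminalizations, so non-reduced bases raise no new question in that case. Related results on projective degenerations of manifolds with $c_1=0$ are in [DG] and [KLSV].

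The proof of Theorem 3 keeps Namikawa's idea of conjugating a form into $H^p(\cO)$. We carry it out in a limit mixed Hodge structure, because the nearby fibers need not be in class $\cC$. Over Artinian bases the main tool is Proposition 5: a form lifts as soon as it lifts locally, as a closed form, outside codimension $p+2$. Two cases are left open.

\head{Problem.} {\em Does Theorem 10 hold in class $\cC$? Is the bound $\codim\Sigma\ge p+2$ in Theorem 6 optimal also for $p\ge3$?}

\medskip
Rational singularities are the subject of \S1 and symplectic varieties that of \S2. The counterexamples are in \S3.

\head{Notation.} $A$ is an Artinian local $\C$-algebra with residue field $\C$, and $Z_A$ is a deformation of $Z$ over $A$, with smooth part $U_A$. Forms on $Z_A$ are relative forms on $U_A$. A {\em small extension} is a surjection $A\to A'$ with kernel of length one, which we identify with $\C$.

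\begin{center}{\bf \S1. Extension properties for rational singularities}\end{center}

In this section $Z$ is a variety in class $\cC$ with rational singularities. In particular it is Cohen--Macaulay. Fix a projective resolution $f:Y\to Z$ which is an isomorphism over $U$ and for which $E=f^{-1}(\Sigma)$ is a simple normal crossing divisor. Put $\cL^i=\Omega^i_Y(\log E)$. We use three known facts.

(A) On a complex space with rational singularities, a holomorphic form on the regular locus extends to every resolution [KS, Corollary 1.8].

(B) The spectral sequence $H^q(Y,\cL^i)\Rightarrow H^{i+q}(U,\C)$ degenerates at $E_1$ ([De]; for class $\cC$ see [Fu 2]).

(C) If $X$ is Cohen--Macaulay and $N\subset X$ is a closed analytic subset of codimension $\ge3$, then every deformation of $X\setminus N$ over $A$ extends uniquely to $X$ (cf.\ [KM, 12.5.6]).

\head{Lemma 1.} {\em Let $g:\cZ\to S$ be a deformation of $Z$, and fix $p$. There is a coherent sheaf $Q$ on $S$ with isomorphisms
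$$(\pi_T)_*\Omega^p_{\cU_T/T}\cong\mathcal{H}om(Q_T,\cO_T),$$
functorial in $T\to S$. The following are equivalent: (i) $Q$ is free near $0$; (ii) $p$-forms extend in $g$; (iii) $p$-forms extend over every Artinian subspace of $S$ supported at $0$.}

\pf We may assume that all fibers are normal and Cohen--Macaulay. The relative dualizing sheaf $\omega_{\cZ/S}$ is then flat over $S$ and commutes with base change. Its fibers have depth $\ge2$ along $\cZ\setminus\cU$, so $\omega_{\cZ_T/T}$ is the direct image of $\Omega^n_{\cU_T/T}$. The wedge product therefore gives
$$H^0(\cU_T,\Omega^p_{\cU_T/T})=\operatorname{Hom}\bigl((\Omega^{n-p}_{\cZ/S})_T,(\omega_{\cZ/S})_T\bigr).$$
For a proper morphism and coherent sheaves $F,G$ with $G$ flat over $S$, the functor $T\mapsto\operatorname{Hom}(F_T,G_T)$ is represented by the linear space of a coherent sheaf on $S$ [Fl 1, \S3]. This is $Q$.

Clearly (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii). Take a minimal presentation $\cO_{S,0}^a\to\cO_{S,0}^r\to Q_0\to0$. If $\operatorname{Hom}(Q_0,A)\to\operatorname{Hom}(Q_0,\C)=\C^r$ is onto for a quotient $A$ of $\cO_{S,0}$, then the presentation matrix vanishes in $A$. By Krull's intersection theorem, (iii) implies (i). Q.E.D.

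\head{Lemma 2.} {\em Every section of $\Omega^p_{\cU/S}$ is closed, after shrinking $S$.}

\pf By Lemma 1 in degree $p+1$ and Krull's theorem, we may assume $S=\operatorname{Spec}A$. The case $A=\C$ follows from (A) and (B). Let $A\to A'$ be a small extension and $\omega$ a $p$-form on $Z_A$. By induction $d\omega$ is the image of a form $\beta$ on $Z$ under $\Omega^{p+1}_U\to\Omega^{p+1}_{U_A/A}$. The class of $\beta$ dies under the injection $H^{p+1}(U,\C)\to H^{p+1}(U,A)$, so it is zero. By (A) and (B), $\beta=0$. Q.E.D.

\head{Theorem 3.} {\em Forms of all degrees extend in every deformation of $Z$ over a reduced base.}

\pf (a): Put $r(s)=\dim Q\otimes\C(s)=h^0(\cU_s,\Omega^p)$. Since $S$ is reduced, it suffices to show that $r$ is constant near $0$. We have $r(s)\le r(0)$ near $0$, and equality defines an analytic subset. If this subset is not a neighborhood of $0$, some holomorphic arc meets it only at $0$. So we may assume that $S$ is a disc $\Delta$, and we must show that $r(t)\ge r(0)$ for small $t\neq0$.

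The space $\cZ$ is normal, and remains so after a base change $t\mapsto t^m$. By semistable reduction we may thus assume that there is a projective resolution $\mathcal Y\to\cZ$ whose central fiber $Y_0$ is a reduced simple normal crossing divisor. One component $\tilde Z$ of $Y_0$ is a resolution of $Z$. For small $t\neq0$ the fiber $Y_t$ is a resolution of $Z_t$, whence $r(t)\ge h^0(Y_t,\Omega^p)$.

(b): The strata of $Y_0$ are projective over $Z$. So they are in class $\cC$ and their cohomology has a Hodge decomposition [Fu 1]. This is the only use of the K\"ahler hypothesis in the following results of Steenbrink ([PS, 11.22--11.24, 11.29]; cf.\ [Fr, \S2]). The space
$$H_{\lim}=\bH^p\bigl(Y_0,\Omega^\bullet_{\mathcal Y/\Delta}(\log Y_0)|_{Y_0}\bigr)$$
has a mixed Hodge structure with $\dim F^pH_{\lim}=h^0(Y_t,\Omega^p)$. The map $H^p(Y_0,\C)\to H_{\lim}$ is a morphism of mixed Hodge structures, and on $\operatorname{Gr}^0_F$ it is the identity of $H^p(Y_0,\cO)$.

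The restriction $H^p(Y_0,\C)\to H^p(\tilde Z,\C)$ is surjective on $\operatorname{Gr}_F^0$. Indeed, the composite
$$H^p(Z,\cO)\to H^p(Y_0,\cO)\to H^p(\tilde Z,\cO)$$
is an isomorphism, since $Z$ has rational singularities. Morphisms of mixed Hodge structures respect Deligne's splitting, so
$$h^{0,p}(H_{\lim})=h^{0,p}(H^p(Y_0))\ge h^{0,p}(\tilde Z).$$
Hodge symmetry and (A) now give
$$r(t)\ge\dim F^pH_{\lim}\ge h^{p,0}(H_{\lim})\ge h^{p,0}(\tilde Z)=r(0).$$
Q.E.D.

\medskip
We turn to Artinian bases. The next lemma is a dual form of Steenbrink's vanishing theorem (cf.\ [Fl 2], [Ar]). We include a proof because we need it for analytic spaces.

\head{Lemma 4.} {\em Let $N\subset Z$ be a closed analytic subset of codimension $\ge c$. Then $\bH^q_N(Z,Rf_*\cL^i)=0$ for $q+i<c$.}

\pf It suffices to prove the same vanishing for the local cohomology sheaves. So we may embed $Z$ locally in a manifold $M$ of dimension $m$. Put $G=Rf_*(\cL^{n-i}(-E))$.

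The complex $G$ has no cohomology in degrees $>i$. To see this, let $j:U\to Y$ be the inclusion. Then $\cL^{n-i}(-E)[i]$ is a graded piece of the de Rham complex of the mixed Hodge module $j_!\mathbf Q^H_U[n]$. As $fj$ is an open immersion, the direct image of this module has no cohomology in positive degrees. It is strict by [Sa, Theorem 2.14], so the same holds for its graded de Rham complex.

Hence $G$ is locally represented by a bounded complex of free $\cO_M$-modules in degrees $\le i$. By duality,
$$Rf_*\cL^i\cong R\mathcal{H}om_M(G,\omega_M)[m-n]$$
is represented by such a complex in degrees $\ge-i-(m-n)$. The local cohomology of $\cO_M$ along $N$ vanishes in degrees $<m-n+c$, and the lemma follows. Q.E.D.

\head{Proposition 5.} {\em Let $A\to A'$ be a small extension, $Z_A$ a deformation of $Z$, and $\omega'$ a $p$-form on $Z_{A'}$. Let $N\subset\Sigma$ be a closed analytic subset of codimension $\ge p+2$ in $Z$. Assume that each point of $Z\setminus N$ has a neighborhood on whose smooth part $\omega'$ lifts to a closed form over $A$. Then $\omega'$ lifts to $Z_A$.}

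\medskip
At points of $U$ the assumption always holds, by Lemma 2 and the Poincar\'e lemma.

\pf The exact sequence of truncated de Rham complexes
$$0\to\Omega_U^{\ge p}\to\Omega^{\ge p}_{U_A/A}\to\Omega^{\ge p}_{U_{A'}/A'}\to0$$
sends the closed form $\omega'$ to a class $o\in\bH^{p+1}(U,\Omega_U^{\ge p})$. We must show that $o=0$. Its image in $H^{p+1}(U,\C)$ vanishes, because $H^p(U,A)\to H^p(U,A')$ is onto.

Put $Y^\circ=f^{-1}(Z\setminus N)$. The class $o$ is represented by the \v Cech cocycle of differences of the given local lifts. These differences are closed $p$-forms on the regular parts of open subsets of $Z\setminus N$, and they extend to $Y$ by (A). So $o$ is the restriction of a class $o^\circ\in\bH^{p+1}(Y^\circ,\cL^{\ge p})$. Consider the commutative diagram with exact rows
$$\begin{array}{ccccc}
\bH^p(Y,\cL^{<p})&\stackrel{\partial}{\to}&\bH^{p+1}(Y,\cL^{\ge p})&\to&H^{p+1}(U,\C)\\
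\downarrow&&\downarrow&&\|\\
\bH^p(Y^\circ,\cL^{<p})&\stackrel{\partial^\circ}{\to}&\bH^{p+1}(Y^\circ,\cL^{\ge p})&\to&H^{p+1}(U,\C).
\end{array}$$
By (B), $\partial=0$. By Lemma 4, $\bH^{p+1}_N(Z,Rf_*\cL^{<p})=0$, so the left vertical map is onto. Thus $\partial^\circ=0$. Since $o^\circ$ dies in $H^{p+1}(U,\C)$, it is zero. Q.E.D.

\head{Theorem 6.} {\em In each of the following cases, $p$-forms extend in every deformation of $Z$, over an arbitrary base:}

(1) $\codim\Sigma\ge p+2$; \quad (2) $p\in\{0,1,n\}$; \quad (3) {\em $p=2$ and $Z$ is terminal.}

\pf By Lemma 1 and induction on the length of $A$, it is enough to check the assumption of Proposition 5. In case (1) take $N=\Sigma$. The case $p=0$ is trivial. For $p=n$, the map $\omega_{Z_A/A}\to\omega_{Z_{A'}/A'}$ is onto and every $n$-form is closed.

For the other cases consider the following property of a germ $(V,x)$.

\smallskip
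$(K_p)$: {\em Every germ of a closed $p$-form on $V_{\rm reg}$ equals $d\eta$ for a K\"ahler differential $\eta\in\Omega^{p-1}_{V,x}$.}
\smallskip

K\"ahler differentials lift locally along any small extension. So $(K_p)$ passes to every Artinian deformation of $V$ by induction on the length: lift a primitive, subtract its differential, and apply $(K_p)$ to the remainder. Consequently $(K_p)$ implies that closed $p$-forms lift locally to closed forms.

A rational singularity satisfies $(K_1)$, by (A) and $R^1f_*\C=0$. This settles $p=1$.

Now let $Z$ be terminal, so that $\codim\Sigma\ge3$. Gorenstein terminal threefold singularities are hypersurface singularities [Re]. Taking general three-dimensional slices, we see that the local index one cover $V$ of $Z$ is a hypersurface outside an analytic subset $N\subset\Sigma$ of codimension $\ge4$. This cover is \'etale over $U$, so by (C) a deformation of $Z$ induces one of $V$. The normalized trace of a closed lift on $V$ is a closed lift on $Z$. It remains to prove $(K_2)$ for a terminal hypersurface germ $(V,x)$.

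Let $\beta$ be a closed 2-form on $V_{\rm reg}$. Extend it to a resolution whose fiber $F$ over $x$ is a simple normal crossing divisor. For a rational singularity one has $H^0(F,\Omega^2_F/\text{torsion})=0$ [Na 2, Lemma 1.2]. Hence the class of $\beta$ in $H^2(F,\C)$ vanishes, and so does its class in $H^2(V_{\rm reg},\C)$ for a small Stein representative $V$. Also $H^1(V_{\rm reg},\cO)=0$, since $V$ is Cohen--Macaulay and smooth in codimension 2. Therefore $\beta=d\eta$ for a 1-form $\eta$ on $V_{\rm reg}$. Finally $\Omega^1_V$ has projective dimension $\le1$ and is locally free in codimension 2, so it is reflexive. Thus $\eta$ is a K\"ahler differential. Q.E.D.

\begin{center}{\bf \S2. Symplectic varieties}\end{center}

We first study a symplectic variety along its singularities of codimension 2. Let $R=\C^2/G$ be a rational double point, and let $V=R\times\C^{n-2}=\C^n/G$ with its standard form $\sigma$. A {\em symplectic deformation} of the germ $(V,0)$ over $A$ is a deformation together with a closed lift of $\sigma$ on its smooth part. Let $P(A)$ be the set of isomorphism classes of these.

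The semi-universal deformation of the hypersurface $R$ has a smooth base $(B,0)$ and carries the Poincar\'e residue form. Its product with $\C^{n-2}$ defines a map $B(A)\to P(A)$. The sheaf of first order deformations of $V$ is $\cT^1_V=T^1_R\otimes\cO_{\C^{n-2}}$. The next lemma, and the local system $\cH$ used after it, are variants of constructions in [Na 4].

\head{Lemma 7.} {\em (1) If a symplectic deformation over $A$ restricts to one over a quotient $A'$, every automorphism of the latter lifts.}

{\em (2) The map $B(A)\to P(A)$ is bijective. Forgetting the form identifies the tangent space of $P$ with $T^1_R\otimes1\subset\cT^1_{V,0}$.}

{\em (3) Let $N(G)$ be the normalizer of $G$ in the symplectic group of $\C^n$. The action on $P$ of an automorphism of $(V,0,\sigma)$ depends only on the class of its linear part in the finite group $\pi_0(N(G)/G)$.}

\pf By averaging the Poincar\'e lemma on $\C^n$, germs of closed forms of positive degree on $V_{\rm reg}$ are exact. Moreover $H^1(V_{\rm reg},A')=0$.

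(1): An automorphism which is the identity on $V$ is the exponential of a nilpotent vector field preserving the form. This field is Hamiltonian, with a Hamiltonian function vanishing on $V$. Lift the function and exponentiate.

(2): If $\beta$ is a closed 2-form, then $\beta=d(i_v\sigma)=L_v\sigma$ for a vector field $v$, so $\sigma+\epsilon\beta$ is isomorphic to $\sigma$. Hence the tangent space of $P$ injects into $\cT^1_{V,0}$. The coordinate vector fields of $\C^{n-2}$ are Hamiltonian, so they lift to any symplectic deformation. They therefore annihilate its first order class, which must lie in $T^1_R\otimes1$. So $B\to P$ is bijective on tangent spaces. By (1) and Schlessinger's criterion, $P$ is pro-representable. Since $B$ is smooth, $B\to P$ is an isomorphism.

(3): An automorphism $\gamma$ lifts to a symplectic automorphism $\hat\gamma$ of $(\C^n,0)$ normalizing $G$. The maps $u\mapsto\lambda^{-1}\hat\gamma(\lambda u)$ descend to $V$ and join $\gamma$ to its linear part. If that part lies in the identity component, then $\gamma$ is the time one flow of a time dependent Hamiltonian vector field fixing $0$. Lifting the Hamiltonian functions gives an automorphism of any symplectic deformation which covers $\gamma$. So $\gamma$ acts trivially on $P$. Q.E.D.

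\head{Theorem 8.} {\em Let $(Z,\omega)$ be a symplectic variety in class $\cC$, and let $g$ be a deformation of $Z$ over an arbitrary base. Then 2-forms extend in $g$. Every extension of $\omega$ is a relative symplectic form near $Z$, and the nearby fibers are symplectic varieties.}

\pf (a): If $\eta$ is any 2-form, then $(\omega+\lambda\eta)^{n/2}$ is a constant multiple of $\omega^{n/2}$, non-zero for small $\lambda$. So the symplectic forms span $H^0(U,\Omega^2)$, and it suffices to lift $\omega$ over Artinian bases. Let $A\to A'$ be a small extension and $\omega'$ a lift of $\omega$ to $Z_{A'}$. It is closed by Lemma 2.

By [Ka, Theorem 2.3] (see [BL, Theorem 3.4] for complex spaces), there is an analytic subset $N\subset\Sigma$ of codimension $\ge4$ in $Z$ such that $Z$ is locally isomorphic to some $V=R\times\C^{n-2}$ along $\Sigma\setminus N$. By the equivariant Darboux theorem we can choose these charts so that $\omega=\sigma$. By Proposition 5, it suffices to find closed local lifts of $\omega'$ along each connected component $C$ of $\Sigma\setminus N$.

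(b): By Lemma 7, the isomorphism classes of symplectic deformations over $A$ of the germs $(Z,x)$, $x\in C$, form a locally constant sheaf on $C$ with fiber $B(A)$. Its monodromy is given by a finite group $\Gamma$ of automorphisms of the completion of $B$, independent of $A$. For the dual numbers we obtain a local system $\cH\subset\cT^1_Z|_C$ with finite monodromy.

\head{Claim.} $H^0(C,\cT^1_Z)=H^0(C,\cH)$.

\smallskip
The complement of $C$ in its closure has codimension $\ge2$. Passing to the normalization of the closure, we see that holomorphic functions on $C$ are constant. It follows that every holomorphic section of a flat bundle on $C$ with finite monodromy is flat. Indeed, the elementary symmetric functions of the branches of each of its coordinates are constant.

Let $I$ be the ideal of $C$. Filter $\cT^1_Z$ by the subsheaves $I^k\cT^1_Z$, and $\cH$ by their intersections with $\cH$. These filtrations are finite. In a chart one sees that the natural map
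$$\operatorname{Gr}^k\cH\otimes_{\C}\cO_C\to\operatorname{Gr}^k\cT^1_Z$$
is an isomorphism. So the leading term of a section of $I^k\cT^1_Z$ is a section of $\operatorname{Gr}^k\cH$. Since the monodromy is finite, it lifts to a section of $\cH\cap I^k\cT^1_Z$. Subtracting this lift and repeating proves the claim.

(c): The pair $(Z_{A'},\omega')$ determines a $\Gamma$-fixed point of $B(A')$. The action of $\Gamma$ can be linearized, so this point lifts to a fixed point of $B(A)$. At each $x\in C$ the lift defines a symplectic lifting over $A$ of the germ of $(Z_{A'},\omega')$. By Lemma 7 (1), it is unique up to an isomorphism which is the identity over $A'$.

The isomorphism classes of flat liftings of the germ of $Z_{A'}$ form a torsor under $\cT^1_{Z,x}$. The differences between $Z_A$ and the liftings just constructed therefore define a global section of $\cT^1_Z$ on $C$. By the claim it is a section of $\cH$. Translating a symplectic lifting by an element of $\cH_x$ gives again a symplectic lifting. So the germ of $Z_A$ at $x$ carries a closed lift of $\omega'$, as required.

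(d): Let $\tilde\omega$ be an extension of $\omega$ over $S$. It is closed by Lemma 2. The section $\tilde\omega^{n/2}$ generates $\omega_{\cZ/S}$ along $Z$, hence near $Z$, so $\tilde\omega$ is non-degenerate. The nearby fibers have rational singularities ([El]; see [Ki] for complex spaces). By (A) they are symplectic. Q.E.D.

\head{Remark.} If $Z$ is K\"ahler, so are the nearby fibers [Na 1, Proposition 5].

\medskip
To treat all varieties with $c_1=0$ we need two facts on products. Both are known for projective varieties; for the first see [Dr].

\head{Lemma 9.} {\em Let $X_1,X_2$ be varieties.}

{\em (1) Assume $H^1(X_1,\mathbf R)=0$. Then a projective bimeromorphic morphism $\mu$ from $X_1\times X_2$ onto a K\"ahler variety is a product of bimeromorphic morphisms $\mu_i:X_i\to\bar X_i$. If $X_2$ is a torus, $\mu_2$ is an isomorphism.}

{\em (2) Assume $H^1(X_1,\cO)=H^0(X_1,T_{X_1})=0$. Then every deformation of $X_1\times X_2$ over $A$ is a product of deformations of the factors.}

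\pf (1): The pull-back of a K\"ahler class has the form $\kappa_1+\kappa_2$ with $\kappa_i\in H^2(X_i,\mathbf R)$. Let $\mu_i$ be the Stein factorization of the restriction of $\mu$ to a slice isomorphic to $X_i$. Then $\kappa_i$ is non-negative on curves, and vanishes exactly on those contracted by $\mu_i$. So $\mu$ and $\mu_1\times\mu_2$ contract the same curves. Both have connected projective fibers and normal images, hence they coincide. On a torus, the translates of a contracted curve would all be contracted, which is impossible for a bimeromorphic map.

(2): Put $X=X_1\times X_2$, and let $X_A$ lift $X_{1,A'}\times_{A'}X_{2,A'}$ along a small extension. Since $R^1{\rm pr}_{2*}\cO_X=0$, the second projection lifts to a flat morphism $X_A\to X_{2,A}$. Its fiber over an $A$-valued point is a lifting $X_{1,A}$ of $X_{1,A'}$. The liftings $X_A$ and $X_{1,A}\times_AX_{2,A}$ differ by an element of $\operatorname{Ext}^1(\Omega^1_X,\cO_X)$. By the K\"unneth formula and the assumptions, this group is $\bigoplus_i\operatorname{Ext}^1(\Omega^1_{X_i},\cO_{X_i})$. So the difference can be absorbed into the factors. Q.E.D.

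\head{Theorem 10.} {\em Let $Z$ be a K\"ahler variety with canonical singularities and $c_1(Z)=0$ in $H^2(Z,\mathbf R)$. Then forms of all degrees extend in every deformation of $Z$, over an arbitrary base $S$. Near $0$ there is an isomorphism of graded algebras
$$\textstyle\bigoplus_p\pi_*\Omega^p_{\cU/S}\cong\cA(Z)\otimes_{\C}\cO_S.$$}

\pf (a): We first find a product cover of $Z$ which is \'etale in codimension 2. By the relative minimal model program [DHP, Theorem 1.4] there is a crepant projective bimeromorphic morphism $X\to Z$ with $X$ terminal. By the decomposition theorem [BGL, Theorem A], $X$ has a finite cover, \'etale in codimension 1, of the form
$$X'=T\times X_1\times\dots\times X_k.$$
Here $T$ is a torus, and each $X_i$ has dimension $\ge2$ and canonical singularities. The algebra $\cA(X_i)$ is generated by a volume form or by a symplectic form, and it does not grow on any finite cover which is \'etale in codimension 1.

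Let $X'\to Z'\to Z$ be the Stein factorization. Outside an analytic subset of $Z$ of codimension $\ge3$, the space $Z$ is locally smooth or of the form $R\times\C^{n-2}$, and $X\to Z$ is a resolution. Let $Z^\circ$ be the complement of this subset. The preimage in $X$ of a suitable small neighborhood of a point of $Z^\circ$ is smooth and simply connected, so $X'\to X$ splits over it. Hence $Z'\to Z$ is \'etale over $Z^\circ$. In particular $Z'$ has canonical singularities.

By Lemma 9 (1), $Z'=T\times Z_1\times\dots\times Z_k$, with $Z_i$ bimeromorphic to $X_i$. By (A), $\cA(Z_i)=\cA(X_i)$, and the generator is again a volume form or a symplectic form. It follows that $H^1(Z_i,\cO)=H^0(Z_i,T_{Z_i})=0$.

(b): By (C), a deformation $Z_A$ induces a deformation $Z'_A$. It is a product by Lemma 9 (2). On each factor the generators of the algebra of forms lift: by Theorem 6 (2) for 1-forms and volume forms, and by Theorem 8 for symplectic forms. The only relations among them are those imposed by graded commutativity and dimension. Hence there is an isomorphism
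$$\cA(Z'_A)\cong\cA(Z')\otimes A$$
which reduces to the identity over $\C$.

(c): Let $Z''\to Z$ be the Galois closure of $Z'\to Z$, with group $\Gamma$. The corresponding cover of $X'$ is \'etale in codimension 1. It is dominated by a product of such covers of the factors, because a subgroup of finite index in a product of groups contains a product of subgroups of finite index. Thus $\cA(Z'')=\cA(Z')$.

The length of $\cA(Z''_A)$ is at most that of $\cA(Z'')\otimes A$, so $\cA(Z''_A)=\cA(Z'_A)$ by (b). Therefore $\Gamma$ acts on the graded $A$-algebra $\cA(Z')\otimes A$, and the invariants are $\cA(Z_A)$. Since $H^1(\Gamma,\operatorname{Der}\cA(Z'))=0$, this action is conjugate to the constant one by an automorphism which is trivial over $\C$. We obtain
$$\cA(Z_A)\cong\cA(Z)\otimes A,$$
compatibly with reduction. By Lemma 1, all forms extend over $S$.

(d): The structure constants of $\bigoplus\pi_*\Omega^p_{\cU/S}$ define a map from $S$ to the scheme of graded algebra structures on the vector space $\cA(Z)$. By (c), every infinitesimal neighborhood of $0$ maps into the orbit of the given structure under change of basis. By Krull's theorem so does a neighborhood of $0$. The orbit map has local sections, and these give the required isomorphism. Q.E.D.

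\head{Corollary 11.} {\em In a proper flat family of K\"ahler varieties with rational singularities over a connected base $S$, if one fiber is symplectic, then every fiber is symplectic.}

\pf Let $S_0$ be the set of $s$ with $\omega_{Z_s}\cong\cO_{Z_s}$. It is non-empty, and it is open by Theorem 6 (2).

Let $s$ be a limit of points $s_k\in S_0$. By Theorem 6 (2) and Lemma 1, $\pi_*\Omega^n_{\cU/S}$ is free of rank one near $s$. Let $\Omega$ be a generator. The forms $\Omega_{s_k}$ vanish nowhere, and $\Omega_s\ne0$. By Hurwitz's theorem $\Omega_s$ vanishes nowhere on $\cU_s$, so $s\in S_0$.

Hence $S_0=S$. All fibers are then rational Gorenstein, thus canonical. By Theorem 10 the algebras $\cA(Z_s)$ are all isomorphic. Such a fiber is symplectic exactly when it has a 2-form $\omega$ with $\omega^{n/2}\neq0$. Q.E.D.

\begin{center}{\bf \S3. Forms which do not extend}\end{center}

The construction starts from the first order deformation of a surface attached to a $(-2)$-curve by Burns and Wahl [BW].

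\head{Theorem 12.} {\em (1) For $2\le p\le n-1$ there is a projective $n$-fold with canonical hypersurface singularities, and a deformation of it over $\C[\epsilon]/(\epsilon^2)$, in which $p$-forms do not extend.}

{\em (2) There is a projective threefold with isolated rational singularities, and a deformation of it over $\C[\epsilon]/(\epsilon^2)$, in which 2-forms do not extend.}

\pf (a) {\em The threefold}. Let $\zeta=e^{2\pi i/3}$. Let $\rho$ act on $J=(\C/\mathbf Z[\zeta])^2$ by $(u_1,u_2)\mapsto(\zeta u_1,\zeta^{-1}u_2)$. The quotient has nine $A_2$ points, and its minimal resolution $X$ is a K3 surface. Over the origin there are two exceptional curves $\Theta,\Theta'$. The curve $\Theta$ is covered by the charts
$$(x,z)=(u_1^2/u_2,\ u_2^2/u_1),\qquad(x',z')=(u_2/u_1^2,\ u_1^3)=(1/x,\ x^2z).$$
In them $\Theta$ is given by $z=0$ and $z'=0$, and $\Theta'$ by $x=0$.

Choose a non-zero rational function $s$ on $J$ with $\rho^*s=\zeta s$. Then $s^3$ is a function on $X$. Write $\operatorname{div}(s^3)=D-3L$, where $D$ has coefficients in $\{0,1,2\}$. The cover $J\to J/\rho$ is \'etale off the fixed points, $s/u_1$ is invariant near the origin, and $u_1^3=x^2z$. So $D$ is the sum of the nine divisors $\Theta+2\Theta'$. Let $h\in H^0(X,3L)$ be the section defined by $s^3$. Near $\Theta$ we trivialize $L$ so that $h=u_1^3$.

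Let $Z$ be the closure of the hypersurface
$$y^3+w^3=h$$
in the $\mathbf P^2$-bundle which completes the total space of $L\oplus L$. It is smooth at infinity. Its singular locus consists of nine disjoint rational curves $y=w=0$, lying over the curves $\Theta'$. The local equations are $y^3+w^3=x^2$ and
$$F:=y^3+w^3-x^2z=0.$$
The first is a $D_4$ point times a line. The second is the cone over a cubic surface with one $D_4$ point; the blow-up of its vertex is crepant and has only singularities of the first kind. So $Z$ is canonical. Let $o\in Z$ be the vertex lying over the origin of $J$.

(b) {\em The form}. Let $E_0$ be the elliptic curve $\xi^3+\eta^3=1$, with its holomorphic form $\theta=\xi\,d\eta-\eta\,d\xi$. Let $\rho$ multiply $\xi$ and $\eta$ by $\zeta^{-1}$, so that $\rho^*\theta=\zeta\theta$. The formulas $y=s\xi$, $w=s\eta$ define a birational map from $(J\times E_0)/\rho$ to $Z$. The form $\omega=du_2\wedge\theta$ is invariant. By (A) it is holomorphic on every smooth model of the quotient, so it is a 2-form on $Z$.

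Near $o$ we have $y=u_1\xi$, $w=u_1\eta$ and $u_2=u_1^2/x$. Hence
$$\omega=\frac1x\Bigl(\frac23\frac{dh}h-\frac{dx}x\Bigr)\wedge(y\,dw-w\,dy).$$
On $Z$ one has $dh\wedge(y\,dw-w\,dy)=3h\,dy\wedge dw$. Therefore
$$\omega=\frac{2x\,dy\wedge dw-dx\wedge(y\,dw-w\,dy)}{x^2}=i_v\Omega,$$
where $\Omega=x^{-2}dx\wedge dy\wedge dw$ is the residue generator of $\omega_Z$ and
$$v=2x\partial_x-z\partial_z+y\partial_y+w\partial_w,\qquad v(F)=3F.$$

(c) {\em The deformation}. Cover $X$ by $V_0=X\setminus\Theta$ and by the intersections $V_1,V_2$ of the two charts with a small neighborhood of $\Theta$. On these sets consider the meromorphic vector fields
$$\phi_0=0,\qquad\phi_1=z^{-1}\partial_x,\qquad\phi_2=-z'^{-1}\partial_{x'}.$$
Their differences are holomorphic on the overlaps; for instance $\phi_1-\phi_2=2x\,\partial_{z'}$. So the sheaves of rings
$$\{a+\epsilon(\phi_i(a)+b)\ :\ a,b\in\cO_{V_i}\}$$
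glue to a deformation $X_\epsilon$ of $X$. It is trivialized over $V_i$ by $a\mapsto a+\epsilon\phi_i(a)$.

Since $\phi_1(h)=2x$ and $\phi_2(h)=0$ are holomorphic, $h$ is a function on $X_\epsilon$ over $V_1\cup V_2$. The equation $y^3+w^3=h$ thus defines a deformation of the part of $Z$ over $V_1\cup V_2$. Away from $\Theta$ it is the trivial deformation. Gluing it to the trivial deformation over $V_0$ gives a deformation $Z_\epsilon$ of $Z$. In the trivialization over $V_1$, the function $h$ becomes $x^2z-2\epsilon x$. So near $o$ the equation of $Z_\epsilon$ is $F+2\epsilon x=0$.

(d) {\em The obstruction}. Suppose that $\omega$ lifts to the smooth part of $Z_\epsilon$ near $o$. The generator $\Omega$ lifts, so $v$ lifts to a relative vector field on that smooth part. By Hartogs' theorem this is a derivation of $\cO_{Z_\epsilon,o}$. It is induced by a vector field $v+\epsilon v_1$ on the ambient space, and for some function $a$ we have
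$$(v+\epsilon v_1)(F+2\epsilon x)=(3+\epsilon a)(F+2\epsilon x).$$
The coefficient of $\epsilon$ gives
$$2x=v_1(F)-aF.$$
The right side vanishes to order $\ge2$ at $o$, because $F$ is a cubic form. This is a contradiction, and (1) is proved for $(p,n)=(2,3)$.

In general take $Z_\epsilon\times E_0^{n-3}$ and the form $\omega\wedge\theta_1\wedge\dots\wedge\theta_{p-2}$, where $\theta_j$ comes from the $j$-th factor $E_0$. Given a lift, contract it with the dual vector fields and restrict to a slice $Z_\epsilon$. This would give a lift of $\omega$. So (1) holds.

(e) {\em Isolated singularities}. Let $C$ be the singular curve through $o$. The other eight singular curves lie where $Z_\epsilon$ is trivial. We resolve them and keep the notation $Z$, $Z_\epsilon$. We shall blow up points of $C\setminus\{o\}$ until $C$ becomes contractible.

The ideal $\mathfrak a=(x^2,y^3,w^3)$, where $x$ is any local equation of $\Theta'$, is globally defined and has zero set $C$. Take a sufficiently ample line bundle $H$, and a section $t$ of $H$ whose zeros on $C$ are simple and different from $o$. Consider the linear system spanned by $t^6$ and $H^0(Z,H^6\otimes\mathfrak a)$. It embeds $Z\setminus C$, and its base ideal is $\mathfrak a+(t^6)$. Let $Z_1\to Z$ be the normalized blow-up of this ideal, and $C_1$ the strict transform of $C$.

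At a base point, $x,y,w,t$ can be taken as coordinates in which $Z$ is $y^3+w^3=x^2$. There $Z_1\to Z$ is the weighted blow-up with weights $(3,2,2,1)$. The chart with coordinates $x/t^3,\ y/t^2,\ w/t^2,\ t$ has the same equation as $Z$. Outside this chart the only singularities are three points of type $\frac12(1,1,1)$. So $Z_1$ has rational singularities, and they are isolated outside $C_1$.

The linear system defines a morphism on $Z_1$. Its Stein factorization $c:Z_1\to Z^\flat$ contracts $C_1$ and no other curve. Let $I_C$ and $I$ be the ideals of $C$ and $C_1$. The chart above shows that the vector bundle $I/I^2$ on $C_1\cong\mathbf P^1$ contains $(I_C/I_C^2)\otimes H^2$ as a subsheaf of full rank. So it is globally generated, and $H^1(C_1,I^k/I^{k+1})=0$ for all $k\ge0$. By the theorem on formal functions, $R^ic_*\cO_{Z_1}=0$ for $i>0$. Hence $Z^\flat$ is a projective threefold with isolated rational singularities.

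The deformation $Z_\epsilon$ is trivial near the base points, so it induces a deformation $Z_{1,\epsilon}$. Since $R^1c_*\cO_{Z_1}=0$, the sheaf $c_*\cO_{Z_{1,\epsilon}}$ defines a deformation $Z^\flat_\epsilon$ of $Z^\flat$. Its smooth part contains the smooth part of a neighborhood of $o$ in $Z_\epsilon$. By (d), the 2-form $\omega$ on $Z^\flat$ does not lift. Q.E.D.

\head{Remark.} The canonical class of the threefold in (a) is the pull-back of $L$, and $3L\sim D$ is effective and exceptional. So this threefold has Kodaira dimension $0$. Thus the hypothesis $c_1(Z)=0$ in Theorem 10 cannot be weakened to Kodaira dimension $0$.

\end{document}
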